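\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Pf}{\noindent{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Balanced lifts and the Bloch invariant\\ of spherical CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falbel and Wang attached to a triangulated spherical CR $3$-manifold an element
of the pre-Bloch group. They proved that the Bloch-Wigner function vanishes on
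it, and that it belongs to the Bloch group when the boundary holonomy is
unipotent. We give short proofs of both theorems. If four points of $S^3$ are
lifted to null vectors with sum zero, the rows of the Gram matrix are four
Euclidean triangles whose shapes are the four cross-ratios. Each theorem then
follows by regrouping twelve terms by faces. The version over the field of
cross-ratios is a formal consequence. An example shows that, for membership in
the Bloch group, it is not enough to exclude loxodromic boundary holonomy.
\end{abstract}

\section{Introduction}

The shapes of the ideal tetrahedra in a complete hyperbolic $3$-manifold of
finite volume add up to an element of the pre-Bloch group $\cP(\C)$. This
element lies in the Bloch group $\cB(\C)$, and the Bloch-Wigner function $D$
sends it to the volume (\cite{NZ,NY}).

A spherical CR structure is modelled instead on $S^3$ with the action of
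$PU(2,1)$. A tetrahedron in this geometry has one shape at each of its four
vertices, and the sum of all the shapes in a triangulation of $M$ is the
invariant $\beta(M)\in\cP(\C)$ of Falbel and Wang \cite{FW1}. Their main
results are that $D(\beta(M))=0$ for every $M$ \cite[Theorem 3.12]{FW1}, and that
$\beta(M)\in\cB(\C)$ when the boundary holonomy is purely parabolic
\cite[Theorem 4.13]{FW1}. (All references to \cite{FW1} are to the arXiv version
of July 2010.) We reprove these as Theorems \ref{volume} and \ref{bloch}.

The vanishing of the volume rests on an identity for a single tetrahedron,
which \cite{FW1} quotes from Falbel \cite{F}. There it is reached by way of
degenerate tetrahedra, after a five-term relation for the volume has been
established by computations in coordinates. Falbel and Wang \cite{FW2} later
obtained a finer identity, in $\cP(\C)$, between a tetrahedron of flags and its
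dual. Their proof uses explicit formulae for duality, twelve five-term
relations and a separate special case. There are also cohomological arguments:
for closed manifolds through $H^3_{\rm cont}(PU(2,1),\R)=0$ (see \cite{F}), and
for unipotent boundary holonomy through Cheeger-Chern-Simons classes
(Kuessner \cite{K}, using \cite{GTZ}). Membership in the Bloch group is proved
in \cite{FW1} by expanding a sum of 64 wedge products. Bergeron, Falbel and
Guilloux \cite{BFG} carried that formula over to flags and to general boundary
holonomy.

Our proofs start from the linear relation between the lifts of the four
vertices. Scale the lifts so that their sum is zero. Each row of the Gram
matrix then lists the three sides of the Euclidean triangle seen from one
vertex. As the matrix is Hermitian, these triangles have equal side lengths in
pairs, and Falbel's identity follows on adding their four Schl\"afli formulae.
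The only analytic input is the derivative of $D$. The same rows reduce the
wedge computation to a relabelling of indices.

Falbel and Wang also state that a multiple of $\beta(M)$ lies in $\cB(K)$ if the
field $K$ of cross-ratios is a number field and the boundary holonomy is
parabolic or elliptic \cite[Theorem 4.15]{FW1}. We do not recover this as
printed. Its proof \cite[Lemma 4.14]{FW1} treats certain eigenvalues as roots of
unity, whereas the hypothesis only gives them modulus one. We assume that they
are roots of unity, and then need neither finite covers, nor trace fields, nor
any assumption on $K$. For CR triangulations defined by the edge and face
conditions, we show that the statement is false without some such assumption.

Section 2 fixes the definitions and records the lemma on rows. Section 3 treats
the volume and Section 4 the Bloch group. Section 5 contains the example, on
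which nothing else depends.

\section{Preliminaries}

\subsection{The Bloch group}

We use the conventions of \cite{S}. For a field $K$, the group $\cP(K)$ is
generated by symbols $[z]$, $z\in K\setminus\{0,1\}$, subject to the five-term
relations. The group $\bigwedge^2K^*$ is $K^*\otimes_\Z K^*$ modulo the elements
$x\otimes y+y\otimes x$, and $\cB(K)$ is the kernel of
$$
\delta:\cP(K)\rightarrow \textstyle\bigwedge^2K^*,\qquad \delta[z]=z\wedge(1-z).
$$
Since $\C^*$ is divisible, in $\bigwedge^2\C^*$ we have $x\wedge x=0$, and
$\mu\wedge x=0$ for every root of unity $\mu$.

The Bloch-Wigner function
$$
D(z)=\arg(1-z)\log|z|-\Im\int_0^z\log(1-t)\frac{dt}{t}
$$
is smooth on $\C\setminus\{0,1\}$ and defines a homomorphism
$\cP(\C)\rightarrow\R$ (see \cite{Z}). From the definition, $D(\bar z)=-D(z)$ and
\begin{equation}\label{dD}
dD(z)=\log|z|\;d\arg(1-z)-\log|1-z|\;d\arg z .
\end{equation}

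\subsection{CR geometry (see \cite{G})}

Give $\C^3$ the Hermitian form
$\langle v,w\rangle=v^1\bar w^3+v^2\bar w^2+v^3\bar w^1$, of signature $(2,1)$
and determinant $-1$. The sphere $S^3$ is the set of null lines. Distinct points
$p_i\in S^3$ are \emph{generic} if no three lie on a $\C$-circle, that is, if
any three of their lifts $v_i\in\C^3$ are linearly independent. Put
$$
a_{ij}=\langle v_j,v_i\rangle,\qquad
P_{ijk}=a_{ij}a_{jk}a_{ki},\qquad
\tau_{ijk}=P_{ijk}/\overline{P_{ijk}} .
$$
Then $a_{ii}=0$, and $a_{ji}=\overline{a_{ij}}\neq0$ for $i\neq j$. The number
$\tau_{ijk}$ does not depend on the lifts and is invariant under $PU(2,1)$; it
equals $e^{-2\sqrt{-1}\,\mathbb A}$, where $\mathbb A$ is Cartan's invariant of
the triple. It is unchanged by a cyclic permutation of the points and is
conjugated by a transposition. Expanding the Gram determinant of the triple
gives
\begin{equation}\label{gram}
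P_{ijk}+\overline{P_{ijk}}=-|\det(v_i,v_j,v_k)|^2 .
\end{equation}

\subsection{Configurations of four points}

A \emph{tetrahedron} is a generic quadruple $T=(p_0,p_1,p_2,p_3)$. From now on,
$(ijkl)$ always denotes one of the twelve \emph{even} permutations of $(0123)$.
The face opposite to $p_l$ is oriented by the cyclic order $(ijk)$, and we put
$\lambda_l=\det(v_i,v_j,v_k)$. Each oriented edge belongs to exactly one
oriented face. The cross-ratios and the invariant of $T$ are (\cite{FW1})
$$
z_{ij}=\frac{a_{ik}\det(v_i,v_j,v_l)}{a_{il}\det(v_i,v_j,v_k)},\qquad
\beta(T)=[z_{01}]+[z_{10}]+[z_{23}]+[z_{32}] .
$$
They do not depend on the lifts. Note that $\beta(T)$ has one term for each
vertex.

\begin{lem}\label{rows}
We have $\sum_l\lambda_lv_l=0$. The numbers $b_{ij}=\lambda_ja_{ij}$ satisfy
$$
z_{ij}=-\frac{b_{ik}}{b_{il}},\qquad 1-z_{ij}=-\frac{b_{ij}}{b_{il}} .
$$
\end{lem}

\Pf The relation is Cramer's rule. The formula for $z_{ij}$ holds because
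$\det(v_i,v_j,v_l)=-\lambda_k$. The product of the relation with $v_i$ is
$b_{ij}+b_{ik}+b_{il}=0$, which gives the formula for $1-z_{ij}$.
\EPf

\begin{dfn}
The lifts are \emph{balanced} if $v_0+v_1+v_2+v_3=0$.
\end{dfn}

Replacing $v_l$ by $\lambda_lv_l$ produces balanced lifts, and these depend
smoothly on the original ones. The linear relation is unique up to scale, so for
balanced lifts all the $\lambda_l$ have a common value $\lambda$, and
Lemma \ref{rows} holds with $a_{ij}$ in place of $b_{ij}$. Up to one sign,
balanced lifts are the projective frame that serves as a coordinate system in
\cite{BFG}. Gram matrices of quadruples, normalized differently, are studied in
\cite{CG}.

\subsection{Triangulations and the invariant}

Let $M$ be an oriented $3$-manifold with a finite triangulation, ideal if $M$ is
not closed. A \emph{CR triangulation} realizes each simplex as a tetrahedron in
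$S^3$, with vertices ordered according to the orientation. Each gluing of two
faces, which reverses their orientations, is realized by a \emph{pairing}
$g\in SU(2,1)$, and the product of the pairings around each edge is trivial in
$PU(2,1)$. A triangulated spherical CR manifold gives such data through its
developing map. The invariant is
$$
\beta(M)=\sum_T\beta(T).
$$
It is defined in $\cP(K)$ for any field $K\subset\C$ containing the
cross-ratios. We work with one given triangulation, so we never need to compare
two of them.

Consider the graph whose nodes are the corners of the tetrahedra, with an arc
whenever a pairing identifies two corners. Along a closed path based at a corner
$p$, the pairings compose to an element $g$ that fixes $p$. These elements form
the \emph{boundary holonomy} at $p$. If $v$ lifts $p$ then $gv=\mu v$, and we
call $\mu$ a \emph{multiplier}. The element $g$ is loxodromic exactly when
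$|\mu|\neq1$. If $g$ is trivial or purely parabolic (that is, unipotent) in
$PU(2,1)$, then $\mu^3=1$.

\section{The volume of the $\cP(\C)$-valued invariant}

The identity below is due to Falbel \cite{F}. We prove it by the classical
method of differentiating both sides.

\begin{prop}\label{faces}
For every tetrahedron $T$,
$$
2D(\beta(T))=\sum_F D(-\tau_F),
$$
where $F$ runs over the four oriented faces.
\end{prop}

\Pf Let $T$ vary, and choose balanced lifts locally and smoothly. By
Lemma \ref{rows}, the term of $\beta(T)$ at the vertex $i$ has the form $z=-b/c$
with $1-z=-a/c$, where $(a,b,c)=(a_{ij},a_{ik},a_{il})$. So (\ref{dD}) reads
$$
dD(z)=-\log|a|\;d\arg\frac bc-\log|b|\;d\arg\frac ca-\log|c|\;d\arg\frac ab .
$$
This is Schl\"afli's formula for an ideal hyperbolic tetrahedron (cf.\
\cite{M}). Adding over the four vertices,
$$
dD(\beta(T))=-\sum_{(ijkl)}\log|a_{ij}|\;d\arg\frac{a_{ik}}{a_{il}} .
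$$
Since $|a_{ij}|=|a_{ji}|$, we may combine the terms $(ijkl)$ and $(jilk)$. We
have
$$
\frac{a_{ik}}{a_{il}}\cdot\frac{a_{jl}}{a_{jk}}\cdot P_{ijk}P_{jil}
=|a_{ij}a_{ik}a_{jl}|^2>0,
$$
so the edge $\{i,j\}$ contributes
$\log|a_{ij}|\,(d\arg P_{ijk}+d\arg P_{jil})$. Here $(ijk)$ and $(jil)$ are the
two faces containing that edge. Collecting the terms by faces,
\begin{equation}\label{schlafli}
dD(\beta(T))=\sum_F\log|P_F|\;d\arg P_F .
\end{equation}

On the other side, $|\tau_F|=1$, and (\ref{gram}) gives
$|1+\tau_F|=|\lambda|^2/|P_F|$ with the same $\lambda\neq0$ for all four faces.
By (\ref{dD}),
$$
dD(-\tau_F)=2\left(\log|P_F|-\log|\lambda|^2\right)d\arg P_F .
$$
The terms in $\lambda$ add up to zero, because
$\prod_FP_F=\prod_{i\neq j}a_{ij}>0$. Comparing with (\ref{schlafli}), the two
sides of the proposition have the same differential.

The space of tetrahedra is connected. Indeed, it is obtained from $(S^3)^4$ by
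removing the diagonals, of codimension $3$, and then the loci where a point lies
on the $\C$-circle through two others, of codimension $2$. Finally, both sides
vanish for the real lifts $v_t=(-t^2/2,t,1)$, $t=0,1,2,3$, since $D$ is zero at
real numbers.
\EPf

\begin{thm}\label{volume}
For every CR triangulation of $M$, we have $D(\beta(M))=0$.
\end{thm}

\Pf Add Proposition \ref{faces} over the tetrahedra. Two paired faces have
conjugate invariants $\tau$ and $\bar\tau$, and $D(-\tau)+D(-\bar\tau)=0$.
\EPf

\section{The invariant in the Bloch group}

For the lifts of an oriented face, define an element of $\bigwedge^2\C^*$ by
$$
W_{ijk}=\det(v_i,v_j,v_k)\wedge\tau_{ijk}
+a_{ij}\wedge a_{ik}+a_{jk}\wedge a_{ji}+a_{ki}\wedge a_{kj}.
$$
It is invariant under $SU(2,1)$ and under cyclic permutations, and a
transposition changes its sign. It does not change when the lifts are multiplied
by roots of unity. The next formula is that of \cite[Lemma 4.9]{FW1}, written as
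in \cite{BFG}; only the derivation differs.

\begin{lem}\label{wedge}
For arbitrary lifts of a tetrahedron $T$, we have
$-\delta(\beta(T))=\sum_FW_F$.
\end{lem}

\Pf By Lemma \ref{rows},
$-\delta[z_{ij}]=b_{ij}\wedge b_{ik}+b_{ik}\wedge b_{il}+b_{il}\wedge b_{ij}$.
Hence
$$
-\delta(\beta(T))=\sum_{(ijkl)}b_{ij}\wedge b_{ik}
=\sum_{(ijkl)}\left(\lambda_j\wedge\lambda_k+\lambda_j\wedge a_{ik}
-\lambda_k\wedge a_{ij}+a_{ij}\wedge a_{ik}\right).
$$
The first terms cancel in pairs, $(ijkl)$ against $(lkji)$. In the second terms
rename $(iklj)$ as $(ijkl)$, and in the third rename $(jilk)$ as $(ijkl)$. All
these permutations are even, so the sum equals
$$
\sum_{(ijkl)}\left(\lambda_l\wedge\frac{a_{ij}}{a_{ji}}+a_{ij}\wedge a_{ik}\right).
$$
The three terms with a given $l$ add up to $W_{ijk}$.
\EPf

\begin{thm}\label{bloch}
Suppose that all the multipliers of a CR triangulation of $M$ are roots of
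unity. Then $\beta(M)\in\cB(\C)$. Moreover, if $K\subset\C$ is a field
containing the cross-ratios, then $d\beta(M)\in\cB(K)$ for some integer
$d\geq1$.
\end{thm}

The hypothesis holds when $M$ is closed and when the boundary holonomy is purely
parabolic. More generally, it holds when every element of the boundary holonomy
has a unipotent power.

\medskip

\Pf We use the special lifts of \cite{FW1}. In each component of the graph of
corners choose a maximal tree, lift one corner, and transport this lift along
the tree by the pairings. Along any other arc, the pairing takes the chosen lift
to the chosen lift times a multiplier, which is a root of unity. So paired faces
have opposite values of $W$, and Lemma \ref{wedge} gives $\delta(\beta(M))=0$ in
$\bigwedge^2\C^*$.

The map $K^*\otimes\Q\rightarrow\C^*\otimes\Q$ is an injection of vector spaces
over $\Q$. Its exterior square
$(\bigwedge^2K^*)\otimes\Q\rightarrow(\bigwedge^2\C^*)\otimes\Q$ is therefore
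injective. Thus $\delta(\beta(M))$ has finite order in $\bigwedge^2K^*$, and we
take $d$ to be this order.
\EPf

\section{An example}

We show that ``roots of unity'' cannot be replaced by ``of modulus one'' in
Theorem \ref{bloch}, even over a number field.

\begin{prop}\label{example}
There is an ideal CR triangulation with algebraic cross-ratios, all of whose
multipliers have modulus one, such that no nonzero multiple of $\beta(M)$ lies
in $\cB(\C)$.
\end{prop}

\Pf \emph{One tetrahedron.} Choose $u$ with $|u|=1$, $\Re u>0$ and
$\Re u^2=-29/36$, so that $|u+2\bar u|=4/3$. The Hermitian matrix
$$
(a_{ij})=\begin{pmatrix}
0&-u-2\bar u&u&2\bar u\\
-\bar u-2u&0&2u&\bar u\\
\bar u&2\bar u&0&-3\bar u\\
2u&u&-3u&0
\end{pmatrix}
$$
has zero row sums. Its upper left $3\times3$ block has trace zero and
determinant $-12\Re u<0$, hence signature $(2,1)$. So it is the Gram matrix of
balanced lifts of a tetrahedron $T$, which we may take with algebraic
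coordinates. Put $\xi=u^2$ and $\zeta=3(2+\xi)/4$; both have modulus one.
Lemma \ref{rows} gives $z_{01}=\bar z_{10}=-\xi/2$ and $z_{23}=z_{32}=-1/2$, so
$$
\delta(\beta(T))=\frac{\xi}{2}\wedge\frac{2\zeta}{3}
+\frac{1}{2\xi}\wedge\frac{2}{3\zeta}
+2\left(\frac12\wedge\frac32\right)=2\,\xi\wedge\zeta .
$$
Now $\xi+\xi^{-1}=-29/18$ and $\zeta+\zeta^{-1}=43/24$. Extend the $2$-adic and
$3$-adic valuations to $\overline\Q$. Their values are $(\pm1,\pm2)$ on $\xi$
and $(\pm3,\pm1)$ on $\zeta$. Thus $\xi$ and $\zeta$ are multiplicatively
independent, and $\xi\wedge\zeta$ has infinite order.

We have $P_{012}=P_{301}$ and $P_{023}=P_{312}$. Cartan's invariant classifies
triples (\cite{G}), so there are pairings $(012)\mapsto(301)$ and
$(023)\mapsto(312)$. Multiply $v_0,v_1$ by $3$ and $v_2,v_3$ by $2$. Then
$$
|a_{01}|=|a_{12}|=|a_{23}|=|a_{30}|=12,\qquad |a_{02}|=|a_{13}|=6,
$$
and both pairings respect these numbers. If a unitary or antiunitary map takes
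three lifts $v_i$ to $c_iv_i'$, and $|a_{ij}|=|a'_{ij}|$, then $|c_ic_j|=1$ for
$i\neq j$, so $|c_i|=1$. Hence the pairings preserve the chosen lifts up to
scalars of modulus one.

\emph{The edge conditions.} The glued complex has two edges, represented by
$01$ and $02$, and it remains to remove the holonomy around them. Choose an
algebraic point $r$ on an $\R$-circle through $p_0$ and $p_1$, with
$(p_0,p_1,p_2,r)$ generic. Open the gluing at the face $(012)$ and insert two
oppositely oriented copies of $(p_0,p_1,p_2,r)$, paired by the identity along
their three faces through $r$. Mark the face $(p_0,p_1,r)$. Do the same at the
face $(023)$, marking a face $(p_0,p_2,r')$ that lies on an $\R$-circle. By
Lemma \ref{wedge}, $\delta\circ\beta$ is unchanged. The loop around each edge
now crosses marked faces exactly once, except for the two edges $p_2r$ and
$p_3r'$, whose loops cross none and have trivial holonomy.

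Take this complex together with its complex conjugate, and glue the marked faces
crosswise between the two copies. This is possible because a triple on an
$\R$-circle is equivalent to its conjugate. Call the result, with its vertices
removed, $M$. All pairings still preserve lifts up to scalars of modulus one, so
all multipliers have modulus one. Around an edge of a marked face the holonomy
is $h^2$, where $h$ is antiunitary and fixes both endpoints. The map $h$
multiplies their two lifts, and a vector orthogonal to both, by scalars of
modulus one. Being antilinear, it satisfies $h^2=1$. So we have a CR
triangulation, and
$$
\delta(\beta(M))=2\,\xi\wedge\zeta+2\,\bar\xi\wedge\bar\zeta=4\,\xi\wedge\zeta
$$
has infinite order.
\EPf

\begin{rmk}
This triangulation satisfies the edge and face conditions of \cite{FW1}, and its
boundary holonomy has no loxodromic element. We do not claim that it comes from
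an unbranched spherical CR structure, or that the boundary consists of tori. We
leave open whether \cite[Theorem 4.15]{FW1} holds as printed under either of
these further assumptions.
\end{rmk}

\end{document}
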